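\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{cor3}{Corollary 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\Acal}{\mathcal A}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Wcal}{\mathcal W}
\renewcommand{\AA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
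\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Nw}{\mathsf N}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Grif}{Grif}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Spec}{Spec}

\title{Positivity of automorphic vector bundles in characteristic $p$ and affine Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over $\ZZ_p$. We determine the characteristic classes which are non-negative for all $G$-shtukas with a parabolic reduction on projective varieties of characteristic $p$. After a correction by Frobenius, they are exactly the classes which are non-negative on the Schubert varieties of the affine flag variety of $G$. These classes are moreover pseudo-effective. We deduce Chern class inequalities in every degree for the Hodge bundles of $F$-crystals of arbitrary weight.
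\end{abstract}

\section{Introduction}

The de Rham cohomology of a well-behaved family of varieties in characteristic $p$ carries a $G$-zip in the sense of Pink--Wedhorn--Ziegler (\cite{PWZ}). The main example is the special fiber of a Hodge-type Shimura variety (\cite{Zha}). Each representation $\rho$ of the Hodge parabolic $P$ then gives an automorphic vector bundle $\Vcal(\rho)$. Imai and Koskivirta (\cite{IK}) computed the sections of $\Vcal(\rho)$ on the stack of $G$-zips, in terms of the inverse of the Lang map on the character group. One of their aims was to find the weights of mod $p$ automorphic forms, that is, the effective automorphic divisor classes. This is the case of degree one of a general problem: which polynomials in the Chern classes of automorphic vector bundles are positive in characteristic $p$?

Over $\CC$, positivity comes from the curvature of the Hodge metric (\cite{Gr}). For ample vector bundles, the positive polynomials were determined by Fulton--Lazarsfeld (\cite{FL}). Neither result applies here, since the Hodge bundle of an abelian scheme need not be nef (\cite{MB}, see also \cite{Ch}).

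In degree one, the determinant of the Griffiths bundle is nef when the Hodge cocharacter is orbitally $p$-close (\cite[Corollary 3.3.15]{Go}), and there are ampleness results for Siegel and unitary Shimura varieties (\cite{Al}, \cite{Ya}). In higher degree, Wedhorn--Ziegler described the tautological ring and the classes of the Ekedahl--Oort strata (\cite{WZ}). Cooper--Goldring proved in several cases that the Chern classes of the Griffiths bundle are effective, for varieties which are smooth over the stack of $G$-zips (\cite{CG}). Frobenius methods also give inequalities for Chern characters in characteristic zero (\cite{Su}).

In this paper, we solve the universal form of the problem, with no restriction on the reductive group, the Hodge type, the degree or the prime. We use the whole crystal rather than its reduction modulo $p$. Let $G$ be a reductive group over $\ZZ_p$ and let $P$ be a parabolic subgroup of $G_{\overline\FF_p}$. Let $\Ecal$ be a $G$-shtuka on a projective variety $X$, together with a reduction of $\Ecal/p$ to $P$ (see \S\ref{sec-shtuka}). A representation $V$ of $G$ gives a Griffiths class $\gamma(V)$. When the Hodge type is constant, it is $\sum_i i\,[\gr^i]$, where the $\gr^i$ are the graded pieces of the Hodge filtration. Writing $\sigma$ for the Frobenius action on representations, we put
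\[
x_m(V)=\sum_{j\geq 0}p^{-jm}\ch_m\gamma(\sigma^jV)\qquad(m\geq1).
\]
Thus we invert the operator $1-p^{-m}\sigma$, much as the Lang map is inverted in \cite{IK}.

The affine flag variety $\Fl_P$ has similar classes. There, we let $x_m(V)$ be the $m$-th Chern character of the tautological quotient of lattices in $V(\!(z)\!)$. Hence a polynomial $f$ in the symbols $x_m(V)$ and $\ch_m\Vcal(\rho)$ can be evaluated both on $X$ and on $\Fl_P$.

\begin{thm1}[Theorems \ref{thm-main} and \ref{thm-converse}]
Let $f$ be homogeneous of degree $e$. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item One has $\int_Yf\geq0$ for every Schubert variety $Y\subset\Fl_P$ of dimension $e$.
\item For every projective variety $X$ and every $G$-shtuka $\Ecal$ with $P$-reduction on $X$, the class $f(\Ecal)\cap[X]$ is pseudo-effective.
\item One has $\int_Xf(\Ecal)\geq0$ whenever $X$ is moreover smooth of dimension $e$.
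\end{enumerate}
\end{thm1}

Condition (i) is a finite list of linear inequalities which depend only on the root datum. In this sense the affine flag variety plays, for positivity in characteristic $p$, the role of the compact dual of a period domain.

Our second result makes this explicit for $\GL_r$. Consider an $F$-crystal on $X$ with constant Hodge numbers and with Hodge weights in $[0,w]$, where $w\geq1$. An example is the $w$-th crystalline cohomology of a smooth proper family satisfying the Mazur--Ogus conditions (see \S\ref{sec-families}). Let $\Fil^i$ be its Hodge bundles and put $\Grif=\bigoplus_{i=1}^w\Fil^i$. For $J\subset\{1,\dots,w\}$, define a formal class $A_J$ by
\[
\ch_m(A_J)=\frac{\ch_m(\Grif)}{p^m-1}+\sum_{i\in J}\ch_m(\Fil^i)\qquad(m\geq1).
\]
We write $s_\lambda(A_J)$ for its Schur polynomials.

\begin{thm2}[Theorem \ref{thm-GL}]
Every class $s_{\lambda_1}(A_{J_1})\cdots s_{\lambda_l}(A_{J_l})\cap[X]$ is pseudo-effective. These classes give all universal linear inequalities in two cases: in any degree for polynomials in the Chern classes of $\Grif$, and in degree one for all the Hodge bundles.
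\end{thm2}

In particular, the volume of the Griffiths line bundle controls all Chern numbers of all Hodge bundles. The constants depend neither on the rank nor on the weight. Put $\Nw_m=m!\ch_m$.

\begin{cor3}[Corollary \ref{cor-bound}]
Let $m_1,\dots,m_l\geq1$ have sum $d=\dim X$. For all $1\leq i_1,\dots,i_l\leq w$, we have
\[
\Bigl|\int_X\prod_{j=1}^l\Nw_{m_j}(\Fil^{i_j})\Bigr|\leq
\prod_{j=1}^l\frac{(p+1)^{m_j}+1}{(p-1)^{m_j}}\cdot\int_Xc_1(\Grif)^d .
\]
\end{cor3}

The idea of the proof is to use the $n$-th inverse Frobenius pull-back of $\Ecal$ as a reference lattice. The idea of iterating Frobenius to get a period map goes back to Dwork. The reference lattice is not trivial, but its local trivializations have poles of size $p^{-n}$. So the position of $\Ecal$ relative to it is almost a morphism from $X$ to an affine flag variety. To estimate the error, we specialize from Witt vectors to power series, using a family of rings of the kind studied by Bando (\cite{Ba}). The quotients of lattices then become vector bundles, and their Segre classes can be compared. Our treatment of lattices follows Bhatt--Scholze (\cite{BS}), and the last step is a degeneration argument of Hirschowitz (\cite{Hi}). Denominators like $p^m-1$ also occur in the volume computations of Feng--Yun--Zhang (\cite{FYZ}).

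In Theorem 1, the Hodge type and the $P$-reduction are arbitrary. If one fixes the Hodge type and uses only the Hodge filtration, the inequalities remain true, but further ones may hold. We do not determine them. In particular, we do not prove the conjecture on the cone of weights recalled in \cite{IK}.

\section{Vector bundles attached to $G$-shtukas}

\subsection{Notation}\label{sec-notation}

We fix a prime $p$, and put $k=\overline\FF_p$ and $W=W(k)$. A variety is an integral quasi-projective $k$-scheme. A modification is a projective birational morphism of varieties.

\begin{itemize}
\item $X^{\pf}$ is the perfection of a variety $X$, and $F$ is its absolute Frobenius automorphism. It is the limit of varieties $X^{1/p^r}$, which are finite over $X$. A vector bundle on $X^{\pf}$, a torsor under an algebraic group, or a morphism to a variety is defined over some $X^{1/p^r}$. We compute cycle classes there, push forward, and divide by the degree. This defines rational Chern classes of vector bundles on $X^{\pf}$, and
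\[
\ch_m(F^{j*}\Vcal)=p^{jm}\ch_m(\Vcal)\qquad(j\in\ZZ).
\]
\item For $X$ projective, $N_j(X)$ is the finite-dimensional space of real $j$-cycles modulo numerical equivalence (\cite[\S19.1]{Fu}). A class is pseudo-effective if it is a limit of classes of effective real cycles. The degree with respect to an ample line bundle agrees with a norm on the pseudo-effective cone (\cite[Theorem 1.4]{FuLe}). Hence effective classes whose degrees tend to $0$ tend to $0$.
\item Symmetric functions are evaluated on Chern roots. They only depend on the $\ch_m$ with $m\geq1$. We write $s_\lambda$ for the Schur functions, and $s_m=s_{(m)}$. For a vector bundle $E$ of rank $r\geq1$, the Segre class $s_m(E)$ is the push-forward of $c_1(\Ocal(1))^{r-1+m}$ from the bundle $\PP(E)$ of rank one quotients.
\item $G$ is a reductive group scheme over $\ZZ_p$ with connected fibers. We fix a Borel pair $T\subset B$ and a parabolic $P\subset G_k$ containing $B_k$.
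\item $\Rep(G)$ consists of the representations of $G_W$ on nonzero finite free $W$-modules which are defined over some $W(\FF_q)$. For $V\in\Rep(G)$, we write $\sigma V$ for its base change by the Frobenius of $W$. The sequence $(\sigma^jV)_j$ is periodic.
\end{itemize}

\subsection{Lattices}

For a perfect $k[t]$-algebra $R$, we put
\[
\Wcal(R)=\varprojlim_n\,W(R)[z]/(p-[t]z,\,z^n).
\]
The element $z$ is a non-zero-divisor in $W(R)[z]/(p-[t]z)$. Indeed, $zf=(p-[t]z)g$ gives $pg(0)=0$, so $z$ divides $g$. Hence $\Wcal(R)$ is $z$-adically complete and $z$-torsion free, with $\Wcal(R)/z=R$. If $t$ is invertible in $R$, then $\Wcal(R)=W(R)$ and $z=p/[t]$. If $t=0$ in $R$, then $\Wcal(R)=R[\![z]\!]$.

Let $S$ be a variety with a morphism to $\AA^1=\Spec k[t]$. We obtain a sheaf of rings $\Wcal$ on $S^{\pf}$. When no morphism is specified we take $t=1$, so that $\Wcal=W(\Ocal)$ and $z=p$. We write $\Wcal_\eta$ for the value of $\Wcal$ on the function field of $S^{\pf}$. It is a discrete valuation ring.

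A \emph{lattice} in a locally free $\Wcal[1/z]$-module of finite rank is a locally free $\Wcal$-submodule of finite rank which generates it. Lattices can be pulled back along any morphism over $\AA^1$. We put $M_\eta=M\otimes\Wcal_\eta$.

\begin{lemma}\label{lem-lattice}
Let $M$ and $M'$ be lattices in the same module.
\begin{enumerate}[\upshape(1)]
\item If $M'_\eta\subset M_\eta$, then $M'\subset M$.
\item If $zM_\eta\subset M'_\eta\subset M_\eta$, then $M/M'$ is a vector bundle on $S^{\pf}$.
\item Every $\Wcal_\eta$-lattice in $M_\eta[1/z]$ comes from a lattice in $M[1/z]$ over a modification of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Spec R\subset S^{\pf}$ be a non-empty affine open. Since $R$ embeds in the function field, we have
\begin{equation}\label{eq-intersection}
\Wcal(R)[1/z]\cap\Wcal_\eta=\Wcal(R).
\end{equation}
This proves (1).

In (2), the quotient is a finitely presented $\Ocal$-module by (1). In local bases, the determinant of $M'\to M$ is a unit of $\Wcal(R)[1/z]$. As $R$ is a domain, its leading coefficient is a unit of $R$. So the determinant is a unit of $\Wcal(R)$ times some $z^b$. All fibers of $M/M'$ therefore have dimension $b$. Since $S^{\pf}$ is reduced, $M/M'$ is locally free.

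For (3), we reduce by scaling and induction to a sublattice of colength one. It corresponds to a rank one quotient of $M/zM$ at the generic point. By taking the closure in a projective bundle, we extend it to a line bundle quotient $\Lcal$ over a modification. Locally, $M$ has a basis $e_1,\dots,e_r$ such that $e_2,\dots,e_r$ map to $0$ in $\Lcal$. The kernel of $M\to\Lcal$ then has the basis $ze_1,e_2,\dots,e_r$.
\end{proof}

Assume that $M'\subset M$. Choose a composition series of $M_\eta/M'_\eta$. By Lemma \ref{lem-lattice}, it extends over a modification to a chain of lattices whose successive quotients are line bundles. Let $[M:M']$ be the sum of their classes. We view it in the inductive limit of the Grothendieck groups of vector bundles on $S'^{\pf}$, where $S'$ runs over the modifications of $S$.

\begin{lemma}
The class $[M:M']$ does not depend on the composition series.
\end{lemma}

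\begin{proof}
By the proof of the Jordan--H\"older theorem, two composition series are connected by moves which change a single term. Such a move takes place in a subquotient of length two which has two distinct simple submodules. This subquotient is killed by $z$, so it extends to a vector bundle by Lemma \ref{lem-lattice}(2). Both pairs of line bundles add up to the class of that bundle.
\end{proof}

In general, we put $[M:M']=[M:M'']-[M':M'']$ for any lattice $M''$ contained in both. We have $[M_1:M_2]+[M_2:M_3]=[M_1:M_3]$, and $[M:M']=[M/M']$ in the case of Lemma \ref{lem-lattice}(2). Let $\Phi$ be a polynomial in the Chern classes of such elements, on a projective variety $X$. We define $\Phi\cap[X]$ by computing on a modification and pushing forward. By the projection formula, the choice of the modification does not matter.

\subsection{$G$-shtukas}\label{sec-shtuka}

\begin{definition}
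A $G$-shtuka on a variety $X$ is a $G$-torsor $\Ecal$ over $W(\Ocal_{X^{\pf}})$ with an isomorphism $\varphi\colon F^*\Ecal[1/p]\to\Ecal[1/p]$. A $P$-reduction of $\Ecal$ is a reduction to $P$ of the $G_k$-torsor $\overline\Ecal=\Ecal/p$ on $X^{\pf}$.
\end{definition}

A $P$-reduction attaches a vector bundle $\Vcal(\rho)$ on $X^{\pf}$ to each algebraic representation $\rho$ of $P$. For $V\in\Rep(G)$, let $\Ecal(V)$ be the associated $W(\Ocal)$-module. Put $\Ecal_n=F^{-n*}\Ecal$. Using $\varphi$, we view all the modules
\[
\Ecal_n(V)=F^{-n*}\bigl(\Ecal(\sigma^nV)\bigr)
\]
as lattices in $\Ecal(V)[1/p]$. The \emph{Griffiths class} of $V$ is $\gamma(V)=[\Ecal_1(V):\Ecal(V)]$. We compute it for constant Hodge type in Lemma \ref{lem-hodge}. Additivity gives
\[
[\Ecal_n(V):\Ecal(V)]=\sum_{j=0}^{n-1}F^{-j*}\gamma(\sigma^jV).
\]
For $m\geq1$, we put
\begin{equation}\label{eq-xm}
x_m(V)=\lim_{n\to\infty}\ch_m[\Ecal_n(V):\Ecal(V)]
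=\sum_{j\geq0}p^{-jm}\ch_m\gamma(\sigma^jV).
\end{equation}
By periodicity, this is a rational combination of finitely many classes on one modification of $X$.

A \emph{characteristic polynomial} is a homogeneous polynomial $f$ over $\QQ$ in the symbols $x_m(V)$ and $\ch_m\Vcal(\rho)$, which have degree $m\geq1$. We write $f(\Ecal)$ for its value on a $G$-shtuka with $P$-reduction.

\subsection{Affine flag varieties}\label{sec-flag}

Let $\Fl_P$ be the affine flag variety over $k$. Its $R$-points are the $G$-torsors $\Fcal$ over $R[\![z]\!]$ with a trivialization over $R(\!(z)\!)$ and a reduction of $\Fcal/z$ to $P$. Let $I$ be the Iwahori subgroup attached to $B$. The Schubert varieties are the closures of the $I$-orbits. Each is projective, and $I$ acts on it with finitely many orbits through a connected solvable algebraic group.

Fix a Schubert variety. For $a$ large, the quotient
\[
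\bigl(z^{-a}V_k\otimes\Ocal[\![z]\!]\bigr)/\Fcal(V)
\]
is a globally generated vector bundle on it. Let $x_m(V)$ be its $m$-th Chern character. The $P$-reduction gives bundles $\Vcal(\rho)$. Thus characteristic polynomials can be evaluated on $\Fl_P$.

Changing the constant lattice $z^{-a}V_k[\![z]\!]$ changes the class of the quotient by a trivial class. So $x_m(V)$ is independent of $a$, and is invariant under left translation by $G(k(\!(z)\!))$. Every Schubert variety is a translate of one in the neutral component.

\begin{definition}
A characteristic polynomial $f$ of degree $e$ is Schubert positive if $\int_Yf\geq0$ for all Schubert varieties $Y\subset\Fl_P$ of dimension $e$.
\end{definition}

\begin{lemma}\label{lem-borel}
Let $f$ be Schubert positive, let $X$ be a projective variety, and let $\Gamma$ be an effective cycle on $X\times\Fl_P$. Then $\pr_{X*}(f\cap\Gamma)$ is numerically equivalent to an effective $\QQ$-cycle.
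\end{lemma}

\begin{proof}
We argue as in \cite{Hi}. We may assume that $\Gamma$ is a subvariety of $X\times Y_0$ for a Schubert variety $Y_0$. By Borel's fixed point theorem, the closure of the $I$-orbit of $\Gamma$ in the Hilbert scheme contains a fixed point. Chern numbers are constant in flat families. So we may replace $\Gamma$ by an $I$-stable cycle, whose components are $I$-stable because $I$ is connected.

An $I$-stable subvariety has a dense open subset lying over a single orbit. As $I$ acts trivially on $X$, the subvariety is a product $Z\times Y$ with $Y$ a Schubert variety. Finally, $\pr_{X*}(f\cap[Z\times Y])$ equals $(\int_Yf)[Z]$ if $\dim Y=\deg f$, and vanishes otherwise.
\end{proof}

\section{Approximation by cycles on the affine flag variety}

\subsection{Segre classes}

For vector bundles $E=(E_1,\dots,E_l)$ and $\mathbf m\in\ZZ_{\geq0}^l$, we put $s_{\mathbf m}(E)=\prod_is_{m_i}(E_i)$.

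\begin{lemma}\label{lem-segre}
Let $Z$ be a projective variety. Let $E_i\to E'_i$ be generically bijective maps between nonzero globally generated vector bundles on $Z^{\pf}$. Then
\[
s_{\mathbf m}(E)\cap[Z]\qquad\text{and}\qquad
\bigl(s_{\mathbf m}(E')-s_{\mathbf m}(E)\bigr)\cap[Z]
\]
are classes of effective $\QQ$-cycles.
\end{lemma}

\begin{proof}
Replacing $Z$ by some $Z^{1/p^r}$, we may assume that the bundles, the maps and generating sections are defined over $Z$. The fiber products $\prod_i\PP(E_i)$ and $\prod_i\PP(E'_i)$ over $Z$ are birational. Let $\Pi$ be the closure of the graph. The tautological quotients $L_i$ and $L'_i$ are globally generated line bundles on $\Pi$.

The map $E_i\to L'_i$ kills the kernel of $E_i\to L_i$ generically, hence everywhere. We get a nonzero map $L_i\to L'_i$, so $c_1(L'_i)-c_1(L_i)$ is an effective divisor class.

The two Segre monomials are the push-forwards of the same monomial in the $c_1(L_i)$ and in the $c_1(L'_i)$. We change one factor at a time. The difference becomes a sum of effective divisors multiplied by classes of globally generated line bundles. Such multiplications preserve effectivity, which proves both claims.
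\end{proof}

\subsection{Specialization to equal characteristic}

In this subsection and the next, $P=B_k$, and $\Ecal$ is a $G$-shtuka with $B$-reduction on a projective variety $X$ of dimension $d$.

Consider pairs $\tau=(V,U)$, where $V\in\Rep(G)$ and $U\subset V_k$ is a $B$-stable subspace. Let $\Fcal$ be any $G$-torsor over $\Wcal$ with a $B$-reduction modulo $z$. The kernel
\[
\Fcal(\tau)=\ker\bigl(\Fcal(V)\to\Vcal(V_k/U)\bigr)
\]
is a lattice. Both on $X$ and on $\Fl_B$, we put
\[
x_m(\tau)=x_m(V)+\ch_m\Vcal(V_k/U).
\]
We have $x_m(V)=x_m(V,V_k)$. If $U/U'$ is a line of weight $\chi$, then $c_1\Vcal(\chi)=x_1(V,U')-x_1(V,U)$. The weights of a faithful representation generate $X^*(T)$, and every representation of $B_k$ is an extension of characters. Hence every characteristic polynomial can be written as a polynomial in finitely many $x_m(\tau)$, by a formula valid both on $X$ and on $\Fl_B$.

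Fix a finite set $\Sigma$ of such pairs. Choose $c\geq0$ such that
\[
p^c\Ecal_1(\sigma^jV)\subset\Ecal(\sigma^jV)\subset p^{-c}\Ecal_1(\sigma^jV)
\]
for all $j$ and all $V$ occurring in $\Sigma$. For $n\geq1$, put $a=cn+1$. Then for $\tau=(V,U)\in\Sigma$ we have
\begin{equation}\label{eq-sandwich}
p^a\Ecal_n(V)\subset\Ecal(\tau)\subset p^{1-a}\Ecal_n(V).
\end{equation}
Put $\kappa_{n,\tau}=[p^{-a}\Ecal_n(V):\Ecal(\tau)]$. Its rank lies between $1$ and $2a\rk V$. For $m\geq1$, we have
\begin{equation}\label{eq-kappa}
\ch_m\kappa_{n,\tau}=a\,p^{-nm}\ch_m\overline\Ecal(\sigma^nV)
+\ch_m[\Ecal_n(V):\Ecal(V)]+\ch_m\Vcal(V_k/U).
\end{equation}
This tends to $x_m(\tau)$ as $n\to\infty$. The class $\kappa_{n,\tau}$ comes from a module over $W(\Ocal)$ rather than over $\Ocal$. The next proposition replaces it by a vector bundle.

\begin{proposition}\label{prop-special}
Fix $n$. There are finitely many projective varieties $Z$ of dimension $d$, with morphisms $\pi\colon Z\to X$ and integers $e_Z>0$, having the following properties. Put $\Ical=\pi^*\overline\Ecal_n$.
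\begin{enumerate}[\upshape(1)]
\item Each $Z^{\pf}$ carries a $G$-torsor $\Fcal$ over $\Ocal[\![z]\!]$, a $B$-reduction of $\Fcal/z$, and an isomorphism $\Fcal[1/z]\simeq\Ical(\!(z)\!)$.
\item For $\tau=(V,U)\in\Sigma$, we have
\[
z^a\Ical(V)[\![z]\!]\subset\Fcal(\tau)\subset z^{-a}\Ical(V)[\![z]\!],
\]
and $Q_\tau=z^{-a}\Ical(V)[\![z]\!]/\Fcal(\tau)$ is a vector bundle of the same rank as $\kappa_{n,\tau}$.
\item Let $\Phi$ be a polynomial in the Chern classes of the $\kappa_{n,\tau}$ and of vector bundles on $X^{\pf}$. Then, in $N_*(X)$,
\[
\Phi(\kappa_{n,\tau})\cap[X]=\sum_Ze_Z\,\pi_*\bigl(\Phi(Q_\tau)\cap[Z]\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take a modification $X'\to X$ over which each inclusion $\Ecal(\tau)\subset p^{-a}\Ecal_n(V)$ is refined by a chain of lattices with line bundle quotients. Pull back $\Ecal_n$ to $X'\times\AA^1$ and extend scalars to $\Wcal$. We denote the resulting torsor by $\widetilde\Ecal_n$.

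Over $X'\times\GG_{\mathrm m}$ we have $\Wcal=W(\Ocal)$, and $z$ is a unit times $p$. So the chains pull back to chains of lattices in $\widetilde\Ecal_n(V)[1/z]$ over this open subset, starting at $z^{-a}\widetilde\Ecal_n(V)$. By Lemma \ref{lem-lattice}, they extend to chains with line bundle quotients over a modification $S\to X'\times\AA^1$. By part (1) of that lemma, the extensions agree with the pull-backs wherever $t\neq0$.

We next extend the $G$-structure. Choose a closed immersion $G_W\subset\GL(V_0)$ with $V_0\in\Rep(G)$. After modifying $S$ again, $\Ecal(V_0)$ extends to a lattice $M\subset\widetilde\Ecal_n(V_0)[1/z]$. Trivialize $M$ over an affine open $\Spec R$ of $S^{\pf}$. The $G$-structure on $M[1/z]$ is then a $\Wcal(R)[1/z]$-point of $\GL(V_0)/G_W$. This quotient is affine because $G$ is reductive (\cite[Corollary 9.7.7]{Alp}). The point is integral over $\Wcal_\eta$, where it comes from $\Ecal$. By \eqref{eq-intersection}, it is a $\Wcal(R)$-point.

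We obtain a $G$-torsor $\Fcal$ over $\Wcal$ on $S^{\pf}$ with $\Fcal[1/z]=\widetilde\Ecal_n[1/z]$, which agrees with $\Ecal$ at the generic point. Since $G/B$ is projective, the $B$-reduction extends to $\Fcal/z$ after one more modification. By Lemma \ref{lem-lattice}(1) and \eqref{eq-sandwich}, the extended chain for $\tau$ ends at $\Fcal(\tau)$, and $\Fcal(\tau)$ contains $z^a\widetilde\Ecal_n(V)$.

The morphism $S\to\AA^1$ is projective and flat. Write the cycle of its fiber at $0$ as $[S_0]=\sum e_Z[Z]$. On $Z^{\pf}$ we have $\Wcal=\Ocal[\![z]\!]$, and the map $W(\Ocal)\to\Wcal$ factors through $\Ocal$. Hence $\widetilde\Ecal_n$ restricts to $\Ical[\![z]\!]$, which gives (1). The extended chains restrict to filtrations of the $Q_\tau$ with line bundle quotients, which gives (2).

For (3), evaluate $\Phi$ on the sums of the line bundles of the extended chains, and multiply by any polynomial of complementary degree in Chern classes from $X$. The degrees on $[S_0]$ and $[S_1]$ are equal (\cite[Proposition 10.2]{Fu}). On $S_1$ all the bundles come from $X'$, and $[S_1]$ pushes forward to $[X']$. This proves (3).
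\end{proof}

\subsection{Approximate period maps}

\begin{proposition}\label{prop-approx}
There are effective $\QQ$-cycles $\Gamma_n$ of dimension $d$ on $X\times\Fl_B$ such that
\[
f(\Ecal)\cap[X]=\lim_{n\to\infty}\pr_{X*}(f\cap\Gamma_n)
\]
in $N_*(X)$, for every homogeneous polynomial $f$ in the $x_m(\tau)$ with $\tau\in\Sigma$.
\end{proposition}

\begin{proof}
The torsor $\overline\Ecal$ reduces to $B$, so it is Zariski locally trivial. Choose an ample line bundle $\Hcal$ on $X$ and finitely many sections $u$ of $\Hcal$ without common zero, with a trivialization of $\overline\Ecal$ over each open set $\{u\neq0\}$. We replace $\Hcal$ and the $u$ by a power. We may then assume that the induced trivializations of $\overline\Ecal(\sigma^jV)$ and their inverses become regular after multiplication by $u$, for all $j$ and all $V$ occurring in $\Sigma$. These choices do not depend on $n$. We put $\Acal=F^{-n*}\Hcal$, so that
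\[
c_1(\Acal)=p^{-n}c_1(\Hcal).
\]

Let $Z$ be one of the varieties of Proposition \ref{prop-special}. We apply $F^{-n*}$ to the trivializations and pull back to $Z$. For each $u$, we get maps
\begin{equation}\label{eq-poles}
V_k\otimes\Ocal\to\Ical(V)\otimes\Acal,\qquad
\Ical(V)\to V_k\otimes\Acal,
\end{equation}
which are bijective where $u\neq0$. Letting $u$ vary, we see that $\Ical(V)\otimes\Acal$ is globally generated. Since $Q_\tau$ is a quotient of $\Ical(V)^{\oplus2a}$, the bundle $Q_\tau\otimes\Acal$ is globally generated.

Now fix one $u$ which does not vanish identically on $Z$. Where $u\neq0$, the torsor $\Ical$ is trivialized, so $\Fcal$ defines a morphism to a Schubert variety of $\Fl_B$. Replacing $Z$ by a modification, we extend it to a morphism $\psi\colon Z^{\pf}\to\Fl_B$. With the convention of \S\ref{sec-notation}, we put
\[
\Gamma_n=\sum_Ze_Z\,(\pi,\psi)_*[Z].
\]
Let $Q'_\tau$ be the pull-back by $\psi$ of the quotient of $z^{-a}V_k\otimes\Ocal[\![z]\!]$ by the universal lattice of type $\tau$. It is globally generated, and $\ch_mQ'_\tau=\psi^*x_m(\tau)$ for $m\geq1$. The maps \eqref{eq-poles} induce generically bijective maps
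\begin{equation}\label{eq-three}
Q'_\tau\longrightarrow Q_\tau\otimes\Acal\longrightarrow Q'_\tau\otimes\Acal^2 .
\end{equation}
Indeed, they match the kernels of the two quotient maps at the generic point, and a map of vector bundles which vanishes generically is zero.

Let $\tau_1,\dots,\tau_l\in\Sigma$, with repetitions allowed. For $\mathbf m\in\ZZ_{\geq0}^l$, we put
\begin{align*}
\alpha_{\mathbf m}&=\sum_Ze_Z\,\pi_*\bigl(s_{\mathbf m}(Q')\cap[Z]\bigr),\\
\beta_{\mathbf m}&=\sum_Ze_Z\,\pi_*\bigl(s_{\mathbf m}(Q\otimes\Acal)\cap[Z]\bigr),\\
\delta_{\mathbf m}&=\sum_Ze_Z\,\pi_*\bigl(s_{\mathbf m}(Q'\otimes\Acal^2)\cap[Z]\bigr),
\end{align*}
where $Q=(Q_{\tau_i})_i$ and $Q'=(Q'_{\tau_i})_i$. By \eqref{eq-three} and Lemma \ref{lem-segre}, the classes $\alpha_{\mathbf m}$, $\beta_{\mathbf m}-\alpha_{\mathbf m}$ and $\delta_{\mathbf m}-\beta_{\mathbf m}$ are effective.

Let $f_{\mathbf m}$ be the polynomial obtained by expressing $s_{\mathbf m}$ in Chern characters and substituting the $x_m(\tau_i)$. By construction,
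\[
\alpha_{\mathbf m}=\pr_{X*}(f_{\mathbf m}\cap\Gamma_n).
\]
By Proposition \ref{prop-special}(3), we have $\beta_{\mathbf m}=s_{\mathbf m}(\kappa_{n,\tau_i}\otimes\Acal)\cap[X]$. The rank of $\kappa_{n,\tau}$ is $O(n)$, while $c_1(\Acal)=O(p^{-n})$. So \eqref{eq-kappa} gives $\ch_m(\kappa_{n,\tau}\otimes\Acal)\to x_m(\tau)$ for $m\geq1$, and therefore
\begin{equation}\label{eq-beta}
\lim_{n\to\infty}\beta_{\mathbf m}=f_{\mathbf m}(\Ecal)\cap[X].
\end{equation}

Let $\deg$ denote the degree with respect to $\Hcal$. We have $0\leq\deg\alpha_{\mathbf m}\leq\deg\beta_{\mathbf m}$. So $\deg\alpha_{\mathbf m}$ is bounded independently of $n$, for every $\mathbf m$. If $r$ is the rank of $Q'_\tau$, then
\[
s_m(Q'_\tau\otimes\Acal^2)=\sum_{j=0}^m\binom{r+m-1}{j}\bigl(2p^{-n}c_1(\Hcal)\bigr)^js_{m-j}(Q'_\tau).
\]
Since $r=O(n)$, the number $\deg(\delta_{\mathbf m}-\alpha_{\mathbf m})$ is a combination of the $\deg\alpha_{\mathbf m'}$ with $\mathbf m'\leq\mathbf m$ and $\mathbf m'\neq\mathbf m$, with coefficients $O(np^{-n})$. Hence
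\[
0\leq\deg(\beta_{\mathbf m}-\alpha_{\mathbf m})\leq\deg(\delta_{\mathbf m}-\alpha_{\mathbf m})=O(np^{-n}).
\]
The class $\beta_{\mathbf m}-\alpha_{\mathbf m}$ is effective, so it tends to $0$. By \eqref{eq-beta}, the proposition holds for $f_{\mathbf m}$. The $s_m$ generate the ring of symmetric functions. Thus every $f$ is a linear combination of such polynomials, and the claim follows.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
Let $f$ be a Schubert positive characteristic polynomial for $(G,P)$. Let $\Ecal$ be a $G$-shtuka with $P$-reduction on a projective variety $X$. Then $f(\Ecal)\cap[X]$ is pseudo-effective.
\end{theorem}

\begin{proof}
Choose a multisection of the $P/B$-bundle attached to the reduction. This gives a projective, surjective and generically finite morphism $X'\to X$ from a variety, over which $\overline\Ecal$ reduces further to $B$. By the projection formula, it suffices to treat $X'$. The map $\Fl_B\to\Fl_P$ sends Schubert varieties onto Schubert varieties, so $f$ is also Schubert positive for $B$. We may thus assume $P=B_k$. The result now follows from Proposition \ref{prop-approx} and Lemma \ref{lem-borel}.
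\end{proof}

This proves (i) $\Rightarrow$ (ii) in Theorem 1. The implication (ii) $\Rightarrow$ (iii) is clear.

\section{Shtukas on Demazure varieties}

\subsection{Intersection numbers}

Let $O$ be either $W$ or $k[\![z]\!]$, and write $z=p$ in the first case. For an affine simple reflection $s$, let $P_s\supset I$ be the positive loop group of the corresponding parahoric group scheme over $O$. Its reductive quotient $H_s$ has semisimple rank one and maximal torus $T_k$. The image of $I$ is a Borel subgroup $B_s\subset H_s$. The based root datum of $(H_s,B_s)$ does not depend on $O$.

Fix a word $\mathbf s=(s_1,\dots,s_e)$ in the affine simple reflections. For $0\leq j\leq e$, we put
\[
D_j=P_{s_1}\times^I\cdots\times^IP_{s_j}/I .
\]
For $O=W$, these are perfect schemes (\cite[\S1.4]{Zhu}). Each $D_j$ carries an $I$-torsor. It gives line bundles $\Lcal_j(\chi)$ for $\chi\in X^*(T)$. It also gives a $G$-torsor $\Fcal_j$ with a $B$-reduction, which is trivialized after inverting $z$. The map $D_j\to D_{j-1}$ is the $H_{s_j}/B_{s_j}$-bundle associated with the $I$-torsor on $D_{j-1}$, up to perfection if $O=W$. In particular, $D_e$ is a tower of $\PP^1$-bundles or the perfection of one.

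Let $f$ be a characteristic polynomial of degree $e$. We evaluate it on $D_e$ using the $B$-reduction of $\Fcal_e$ and the classes $\ch_m[\Fcal_0(V):\Fcal_e(V)]$ in place of $x_m(V)$. Denote its degree by $\langle f,\mathbf s\rangle_O$. For $O=W$, we compute it on a smooth projective model of $D_e$.

\begin{lemma}\label{lem-demazure}
There is a constant $C>0$, independent of $f$, such that
\[
\langle f,\mathbf s\rangle_W=C\,\langle f,\mathbf s\rangle_{k[\![z]\!]}.
\]
\end{lemma}

\begin{proof}
We first express $f$ in the classes $c_1\Lcal_j(\chi)$. This is clear for the symbols $\ch_m\Vcal(\rho)$. Let $V\in\Rep(G)$, and write $V_O=\bigoplus_\chi V_\chi$. For $y\in X_*(T)_\RR$ and $r\in\RR$, we put
\[
V_{y,r}=\bigoplus_\chi z^{\lceil r-\langle\chi,y\rangle\rceil}V_\chi .
\]
A root element $u_\alpha(b)$ sends $v\in V_\chi$ to a sum $\sum_ib^iv_i$ with $v_i\in V_{\chi+i\alpha}$. Hence $V_{y,r}$ is stable under the parahoric subgroup attached to $y$.

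Take $y$ in the facet of $P_{s_j}$, and take $r$ so large that $V_{y,r}\subset V_O$. Let $y'$ be an interior point of the alcove of $I$. As $r'$ varies, the lattices $V_{y,r}+(V_O\cap V_{y',r'})$ form an $I$-stable filtration. Its graded pieces are killed by $z$, and $I$ acts on them through $T_k$. The character $\chi$ occurs with total multiplicity
\[
n_\chi=\lceil r-\langle\chi,y\rangle\rceil\rk V_\chi .
\]
Since $V_{y,r}$ is $P_{s_j}$-stable, the $I$-torsors on $D_{j-1}$ and $D_j$ attach the same lattice to it. Comparing $\Fcal_{j-1}(V)$ and $\Fcal_j(V)$ with this lattice, we find
\[
[\Fcal_{j-1}(V):\Fcal_j(V)]=\sum_\chi n_\chi\bigl([\Lcal_{j-1}(\chi)]-[\Lcal_j(\chi)]\bigr).
\]
So $f$ is a polynomial in the $c_1\Lcal_j(\chi)$, and this polynomial does not depend on $O$.

Now let $g$ be an element of the symmetric algebra of $X^*(T)_\QQ$. By the Gysin formula for a $\PP^1$-bundle, the push-forward of $g(\Lcal_j)$ along $D_j\to D_{j-1}$ is
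\[
\Bigl(\frac{g-s_jg}{\alpha_j}\Bigr)(\Lcal_{j-1}),
\]
where $\alpha_j$ is the weight of the tangent line of $H_{s_j}/B_{s_j}$ at the origin. This recursion does not depend on $O$ either. For $O=W$, one may have to replace the model of $D_{j-1}$ by a Frobenius cover over which the $B_{s_j}$-torsor is defined. This multiplies all intersection numbers by the same power of $p$.
\end{proof}

\subsection{The converse}

\begin{theorem}\label{thm-converse}
Let $Y\subset\Fl_P$ be a Schubert variety of dimension $e$. There are a smooth projective variety $X$ of dimension $e$, a $G$-shtuka $\Ecal$ with $P$-reduction on $X$, and a constant $C>0$ such that
\[
\int_Xf(\Ecal)=C\int_Yf
\]
for all characteristic polynomials $f$ of degree $e$.
\end{theorem}

\begin{proof}
By \S\ref{sec-flag}, we may assume that $Y$ lies in the neutral component. Choose a reduced word $\mathbf s$ of length $e$ whose Demazure variety over $k[\![z]\!]$ maps onto $Y$. Then $\langle f,\mathbf s\rangle_{k[\![z]\!]}$ is a fixed positive multiple of $\int_Yf$.

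Let $X$ be a smooth projective model of $D_e$ for $O=W$, and put $\Ecal=\Fcal_e$. The torsor $\Ecal[1/p]$ is trivialized and $G$ is defined over $\ZZ_p$. So the identity of the trivial torsor defines an isomorphism $\varphi\colon F^*\Ecal[1/p]\to\Ecal[1/p]$. For this shtuka, we have
\[
[\Ecal_n(V):\Ecal(V)]=[\Fcal_0(V):\Fcal_e(V)]-F^{-n*}[\Fcal_0(\sigma^nV):\Fcal_e(\sigma^nV)].
\]
The Chern characters of positive degree of the last term tend to $0$. By \eqref{eq-xm}, we get $x_m(V)=\ch_m[\Fcal_0(V):\Fcal_e(V)]$. Hence $\int_Xf(\Ecal)=\langle f,\mathbf s\rangle_W$, and we conclude by Lemma \ref{lem-demazure}.
\end{proof}

This proves (iii) $\Rightarrow$ (i), and completes the proof of Theorem 1. The proof of Lemma \ref{lem-demazure} also gives an algorithm for condition (i) in terms of divided differences.

\section{The case of $G=\GL_r$}

\subsection{The Hodge filtration}

A $\GL_r$-shtuka on $X$ is a locally free $W(\Ocal)$-module $M$ of rank $r$ with an isomorphism $\varphi\colon F^*M[1/p]\to M[1/p]$. We write $M_n$ and $x_m(M)$ for the lattices and the classes attached to the standard representation.

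Any lattice $M'\subset M[1/p]$ is again a shtuka. We have $[M'_n:M_n]=F^{-n*}[M':M]$, so \eqref{eq-xm} gives
\begin{equation}\label{eq-isogeny}
x_m(M')=x_m(M)+\ch_m[M:M'].
\end{equation}

We say that $M$ has \emph{constant type} if the elementary divisors $p^{d_1},\dots,p^{d_r}$ of $M$ relative to $M_1$ are the same at all points. The $d_j$ are called the Hodge weights. In this case, $M_1$ has Zariski locally a basis $(e_j)$ such that $(p^{d_j}e_j)$ is a basis of $M$. Indeed, let $d$ be the smallest weight. All entries of a transition matrix are divisible by $p^d$, and locally one of them is $p^d$ times a unit. We can then clear its row and column and continue.

The Hodge bundle $\Fil^i\subset M/pM$ is the image of $M\cap p^iM_1$. We put $\gr^i=\Fil^i/\Fil^{i+1}$.

\begin{lemma}\label{lem-hodge}
Let $M$ have constant type. Let $h\colon\ZZ\to\ZZ$ satisfy $0\leq h(i+1)-h(i)\leq1$ for all $i$. Then the elements $p^{h(d_j)}e_j$ span a lattice $\Lambda_h$ which is independent of the basis. For two such functions, we have
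\[
[\Lambda_h:\Lambda_{h'}]=\sum_i\bigl(h'(i)-h(i)\bigr)[\gr^i].
\]
In particular, $[M_1:M]=\sum_ii\,[\gr^i]$.
\end{lemma}

\begin{proof}
Let $e'_l=\sum_jg_{jl}e_j$ be another such basis. Then $g_{jl}$ is divisible by $p^{\max(0,d_j-d_l)}$. Hence the elements $g_{jl}p^{h(d_l)-h(d_j)}$ are integral, which proves the first claim.

Assume that $d_j\neq d_l$ and that this element is nonzero modulo $p$. Then either $d_j<d_l$ and $h(d_j)=h(d_l)$, or $d_j>d_l$ and $h(d_j)-h(d_l)=d_j-d_l$. In both cases,
\[
2h(d_j)-d_j>2h(d_l)-d_l .
\]
So the transition matrices of $\Lambda_h/p\Lambda_h$ are block triangular for a fixed ordering of the weights. Their diagonal blocks are the transition matrices of the $\gr^i$.

This proves the formula when $0\leq h'-h\leq1$, since $\Lambda_h/\Lambda_{h'}$ is then the quotient of $\Lambda_h/p\Lambda_h$ given by the blocks where $h'>h$. In general, the functions $\max(h,h'-b)$ with $b\geq0$ connect $\Lambda_h$ to $\Lambda_{\max(h,h')}$ by such steps. The same holds for $\Lambda_{h'}$, and we conclude by additivity.
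\end{proof}

\subsection{Schur positivity}

Fix $w\geq1$. By a \emph{crystal of weight $w$}, we mean a $\GL_r$-shtuka of constant type with Hodge weights in $[0,w]$, for some $r$. We define $\Grif$ and $A_J$ as in the introduction.

\begin{theorem}\label{thm-GL}\
\begin{enumerate}[\upshape(1)]
\item For a crystal of weight $w$ on a projective variety $X$, all the classes $\prod_js_{\lambda_j}(A_{J_j})\cap[X]$ are pseudo-effective.
\item Let $f$ be a homogeneous polynomial of degree $e\geq1$ in the Chern classes of $\Grif$. Then $f$ is non-negative for all crystals of weight $w$ on projective varieties of dimension $e$ if and only if it is a non-negative combination of the $s_\lambda(A_\emptyset)$.
\item The class $\sum_{i=1}^wa_ic_1(\Fil^i)$ is nef for all crystals of weight $w$ if and only if $a_j\leq p\,a_i$ for all $i,j$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Lambda_J$ be the lattice attached to $h(i)=\#\{j\in J\mid j\leq i\}$. By Lemma \ref{lem-hodge}, we have $[M_1:M]=[\Grif]$ and $[M_1:\Lambda_J]=\sum_{i\in J}[\Fil^i]$. Then \eqref{eq-xm} and \eqref{eq-isogeny} give
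\[
x_m(\Lambda_J)=\frac{\ch_m\Grif}{1-p^{-m}}-\ch_m\Grif+\sum_{i\in J}\ch_m\Fil^i=\ch_m(A_J).
\]
The lattices $\Lambda_{J_1},\dots,\Lambda_{J_l}$ form a shtuka for $G=\GL_r^l$. We take $P=G_k$. The Schubert varieties are products. On each factor, the $x_m$ are the Chern characters of a globally generated bundle, whose Schur polynomials are non-negative (\cite[Example 12.1.7]{Fu}). So (1) follows from Theorem \ref{thm-main}.

Sufficiency in (2) is a special case of (1). For sufficiency in (3), note that the classes $(p-1)c_1(A_J)$ are nef, by (1) applied to curves. Their coefficient vectors are the vertices of the cube $[1,p]^w$. The cone over this cube is defined by the inequalities $a_j\leq p\,a_i$.

For necessity, we use a variant of the construction of \cite{MB}. Let $X$ be the Grassmannian of rank $e$ quotients $Q$ of $k^{2e}$. Put $L=W(\Ocal)^{2e}$, and let $L'$ be the kernel of $L\to Q$. For $1\leq i,j\leq w$, we put
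\[
M=L'\oplus L,\qquad\varphi(x,y)=\bigl(p^j\sigma(y),\,p^{i-1}\sigma(x)\bigr),
\]
where $\sigma$ is the Frobenius of $L$. Then $M_1=p^{1-i}L\oplus p^{-j}F^{-1*}L'$.

The first summand has weights $i-1$ and $i$, and its piece of weight $i$ is $Q$. The second has weights $j-1$ and $j$, and its piece of weight $j-1$ is $F^{-1*}Q$. In each summand, the two pieces add up to a trivial class. So $M$ is a crystal of weight $w$, and for $m\geq1$ and $1\leq l\leq w$ we have
\begin{equation}\label{eq-example}
\ch_m(\Fil^l)=(\delta_{li}-p^{-m}\delta_{lj})\ch_m(Q).
\end{equation}
For $e=1$, the class in (3) has degree $a_i-a_j/p$. This proves (3). For $i=j$ and $|\lambda|=e$, we get $s_\lambda(A_\emptyset)=p^{-e}s_\lambda(Q)$. The $s_\lambda(Q)$ are dual to the Schubert varieties of dimension $e$ in $X$. Restricting $M$ to these varieties proves (2).
\end{proof}

\begin{corollary}\label{cor-bound}
Consider a crystal of weight $w$ on a projective variety $X$ of dimension $d$. Put $g=c_1(\Grif)$. Let $m_1,\dots,m_l\geq1$ have sum $d$, and let $1\leq i_1,\dots,i_l\leq w$. Then
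\begin{align*}
\Bigl|\int_X\prod_j\Nw_{m_j}(\Fil^{i_j})\Bigr|&\leq\prod_j\frac{(p+1)^{m_j}+1}{(p-1)^{m_j}}\cdot\int_Xg^d,\\
\Bigl|\int_X\prod_j\Nw_{m_j}(\Grif)\Bigr|&\leq\prod_j\frac{p^{m_j}-1}{(p-1)^{m_j}}\cdot\int_Xg^d .
\end{align*}
The second bound is optimal.
\end{corollary}

\begin{proof}
The Schur coefficients of the power sum $\Nw_m$ are $0$ or $\pm1$. Those of $\Nw_1^m$ are all at least $1$. So Theorem \ref{thm-GL}(1) gives
\[
\Bigl|\int_X\prod_j\Nw_{m_j}(A_{J_j})\Bigr|\leq\int_X\prod_jc_1(A_{J_j})^{m_j}.
\]
Taking all $J_j=\emptyset$, we get the second bound. It is attained by \eqref{eq-example} with $i=j$ and $e=d$, on a projective space $\PP^d$ where $Q$ is the sum of $\Ocal(1)$ and a trivial bundle.

For the first bound, write $\Nw_m(\Fil^i)=\Nw_m(A_{\{i\}})-\Nw_m(A_\emptyset)$ and expand. We have $c_1(A_\emptyset)=g/(p-1)$. If $J$ is the complement of $\{i\}$, then
\[
c_1(A_{\{i\}})+c_1(A_J)=\frac{p+1}{p-1}\,g .
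\]
All these classes are nef. So replacing $c_1(A_{\{i\}})$ by $\frac{p+1}{p-1}g$ can only increase the intersection numbers, and the claim follows.
\end{proof}

\section{Examples}

\subsection{Smooth proper families}\label{sec-families}

Let $\mathcal Y\to X$ be smooth and proper, with $X$ a projective variety. We impose the Mazur--Ogus conditions: the Hodge cohomology sheaves are locally free, the Hodge--de Rham spectral sequence degenerates, and the fibers have torsion-free crystalline cohomology. Then the $w$-th crystalline cohomology over $W(\Ocal_{X^{\pf}})$ is locally free and commutes with base change. By Mazur's theorem on the fibers (\cite[Theorem 8.26]{BO}), it is a crystal of weight $w$, and its bundles $\Fil^i$ form the usual Hodge filtration.

So Theorem \ref{thm-GL}(1) and Corollary \ref{cor-bound} apply for all $p$ and $w$. For example, if $X$ is a surface, the Chern numbers of $\Grif$ satisfy
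\[
-\frac1{p-1}\,c_1^2\leq c_2\leq\frac p{p-1}\,c_1^2 .
\]
As $p\to\infty$, these become the inequalities $0\leq c_2\leq c_1^2$ of a nef vector bundle.

\subsection{Symplectic crystals}

A smaller group gives stronger inequalities. Let $M$ be a crystal of odd weight $w$ on a projective threefold. Assume that it has a perfect alternating pairing which $\varphi$ multiplies by $p^w$. Then $M$ is a $\GSp_{2n}$-shtuka. By adding a constant crystal, we may assume $n\geq3$.

The neutral component of the affine Grassmannian has two Schubert threefolds, attached to $s_0s_1s_0$ and $s_2s_1s_0$. Both lie in the orbit of the parahoric subgroup generated by $s_0,\dots,s_{n-1}$. This orbit is a Lagrangian Grassmannian, and the $x_m$ are the Chern characters of its tautological quotient. The numbers $(c_1^3,c_1c_2,c_3)$ of this bundle on the two threefolds are $(2,1,0)$ and $(4,2,1)$. So the ratio $\Nw_3/\Nw_1^3$ equals $-1/2$ and $1/4$ respectively. Theorem \ref{thm-main} gives
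\[
-\frac12\cdot\frac{p^3-1}{(p-1)^3}\int_Xg^3\leq\int_X\Nw_3(\Grif)\leq\frac14\cdot\frac{p^3-1}{(p-1)^3}\int_Xg^3 .
\]
Without the pairing, the optimal constants are $-1$ and $1$.

\subsection{Shimura varieties}

Let $S_K$ be the special fiber of a Hodge-type Shimura variety with good reduction, as in \cite[\S2.5]{IK}. The Dieudonn\'e module of the universal abelian scheme, with its crystalline tensors, defines a $G$-shtuka of constant type on $S_K$ (\cite[\S7.2]{XZ}). The Hodge filtration is a $P$-reduction of it. The bundles $\Vcal(\rho)$ are the automorphic vector bundles of \cite{IK}, pulled back to the perfection. By Lemma \ref{lem-hodge}, we have
\[
x_m(V)=\sum_{j\geq0}p^{-jm}\sum_ii\,\ch_m\gr^i\Vcal(\sigma^jV).
\]
So every characteristic polynomial defines a class in the tautological ring of \cite{WZ}. If the polynomial is Schubert positive, Theorem \ref{thm-main} shows that this class is pseudo-effective on every complete subvariety of $S_K$. The same holds on the flag space of $S_K$, with $\Fl_B$ in place of $\Fl_P$.

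\end{document}
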